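\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{aspt}[thm]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\Kalman}{\mathcal{K}}
\newcommand{\Gain}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{range}

\begin{document}
\title{The optimal ensemble size for filtering in large dimensions}
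\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of data assimilation in large dimensions is dominated by runs of the forecast model. Existing theory gives ensemble sizes that suffice for particular ensemble Kalman filters (EnKF). This paper determines how many runs are needed by any algorithm. With $K$ runs and $q$ scalar observations per cycle, a system with independent Gaussian coefficients and $d_u$ nonnegative Lyapunov exponents can be tracked if and only if $K+q>d_u$. The threshold is exact in every dimension. Necessity holds for all adjoint-free methods, even with unlimited computation, targeted observations, and runs that revisit the past. A hybrid EnKF attains the threshold, and for $K<q$ its mean square error is within a factor $(q-1)/(q-K)$ of the best possible. The same threshold governs long-time accuracy for a class of nonlinear chaotic models. For general detectable systems, this EnKF needs just one member more than the number of instabilities left by a static gain, and no algorithm can improve on this in the worst case.
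\end{abstract}

\section{Introduction}
An ensemble Kalman filter (EnKF) \cite{Eve03} estimates the state of a large dynamical system from $K$ runs of a forecast model in each assimilation cycle. The model is used as a black box, so no adjoint code is needed. The runs account for most of the cost, and the basic question is how small $K$ can be.

Majda and Tong \cite{MT18} gave a rigorous sufficient size for linear systems with random coefficients. Their inflated and spectrally projected EnKF is accurate once $K$ exceeds a large constant times an effective dimension, defined through a reference Kalman filter. Other sufficient sizes are now known. Sanz-Alonso and Waniorek \cite{SW24} treat nonlinear systems with $q$ observations and $K\geq 6q$, assuming that the unobserved part of the dynamics contracts. Time-uniform approximation of the Kalman filter holds when $K$ exceeds the state dimension \cite{DNR26}. For time-invariant models without noise, it holds when $K$ exceeds a multiple of the unstable dimension plus an effective rank \cite{CSW26}. Another line of work points to the number of unstable directions as the critical size. It includes a theorem for uniformly hyperbolic systems \cite{GH13}, the collapse of Kalman covariances onto the unstable subspace \cite{Boc17}, and numerical experiments \cite{TM26}.

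These results concern particular algorithms. They leave open whether an ensemble has to resolve every instability, and whether a cleverer use of the same runs could succeed where the EnKF fails. This paper settles both questions for isotropic random models, through an exact threshold that applies to all algorithms. It also proves the positive half for general detectable systems. The rest of the introduction describes the setting, the results, and the method.

\subsection{The intrinsic cost of filtering}
\label{sec:cost}
Consider a signal in $\reals^d$ with observations in $\reals^q$,
\begin{equation}
\label{sys}
X_{n+1}=F_n(X_n)+\epsilon\xi_{n+1},\qquad Y_{n+1}=HX_{n+1}+\epsilon\zeta_{n+1},
\end{equation}
where $\epsilon>0$. Write $A_n=DF_n(X_n)$. Let $\lambda_1\geq\dots\geq\lambda_d$ be the Lyapunov exponents of $(A_n)$, and let $d_u$ be the number of nonnegative ones.

A \emph{$(K,q)$-method} is any randomized procedure that produces an estimate $\Xbar_N$ of $X_N$ from two kinds of questions:
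\begin{itemize}
\item \emph{Runs.} It may evaluate each of $F_0,\dots,F_{N-1}$ at $K$ points.
\item \emph{Observations.} For each $n=1,\dots,N$, it may learn $\langle u,X_n\rangle$ exactly for $q$ vectors $u$.
\end{itemize}
The questions may be chosen adaptively and asked in any order. Memory and computation are unlimited, and the procedure may depend on $N$. Noisy observations are a special case, since a method can add the noise itself. The class contains the EnKF with any inflation or localization, bootstrap particle filters, iterative ensemble smoothers, ensemble-variational schemes, and filters with a learned analysis step. The error is denoted by $e_N=\Xbar_N-X_N$.

\subsection{EnKF with fewer members than unstable directions}
A hybrid filter \cite{HS00} adds a static covariance to the ensemble covariance. The additive inflation of \cite{MT18} is an example. On its own, the static covariance gives a constant gain $G$, as in 3DVar, and the linearized error is then propagated by
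\begin{equation}
\label{eqn:L}
L_n=(I-GH)A_n .
\end{equation}
The exponents $\lambda^c_1\geq\dots\geq\lambda^c_d$ of $(L_n)$ are called conditional Lyapunov exponents \cite{PC91}. Our effective dimension is
\begin{equation}
\label{eqn:p}
p=\#\{j:\lambda^c_j\geq0\}.
\end{equation}
It makes sense for nonlinear systems, involves no Riccati equation, and can be far smaller than $d_u$. We show that $p+1$ members suffice.

The idea that an ensemble should follow the instabilities of the assimilation cycle appears in the work of Carrassi, Ghil, Trevisan and Uboldi \cite{CGTU08}. Penny \cite{Pen14,Pen17} found numerically that hybrid filters work with ensembles too small for a pure EnKF, and interpreted this through synchronization.

\subsection{Members and observations are interchangeable}
The main result can be stated informally as follows.

\begin{thm}
\label{thm:intro}
Let $F_n(x)=A_nx+B_n$, where the $A_n$ have i.i.d.\ centered Gaussian entries, the forcing $B_n$ is unknown, and $1\leq q<d$. Some $(K,q)$-method keeps the error bounded in probability, uniformly in time and in the forcing, if and only if
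\[
K+q>d_u .
\]
When this holds, a hybrid EnKF that observes $q$ fixed coordinates does so.
\end{thm}

The precise statements are Theorems \ref{thm:lower} and \ref{thm:threshold}. In these models one observation is worth exactly one ensemble member, even if it is targeted with hindsight. Theorem \ref{thm:mse} shows that the error of the EnKF is nearly optimal for every budget, with constants that do not grow when $K$, $q$ and $d$ are scaled together. Theorem \ref{thm:nonlinear} gives the same threshold for nonlinear chaotic maps.

The restriction to forward runs matters. In Section \ref{sec:adjoint}, two forward runs and one adjoint run track a system for which every adjoint-free method needs more than $d/6$ runs. Whether an ensemble can replace the adjoint is a practical question in weather prediction \cite{Lor15}.

The closest lower bounds that we know concern a single linear system or least squares problem without access to the transpose \cite{DEM26,HHT26}. They do not give a threshold for filtering. A filter need not solve any one cycle accurately, and it can use the answers from one cycle to choose its questions in another.

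\subsection{Framework of the proof: a search game and an exact splitting}
The part of the error that the runs miss is multiplied by an unknown matrix, so it acts as multiplicative noise. This recalls the uncertainty threshold principle of stochastic control \cite{AKG77}. Conditioning a Gaussian matrix on adaptive queries is also a standard tool \cite{SER18}. The difficulty is that later observations carry information about this noise, and a method can use it when it returns to earlier times. We encode the information in a game with one Brownian motion per cycle. The game can be solved exactly: it is optimal to move forward in time and to run the model from the current forecast.

The upper bound rests on the two-stage form of the Kalman update \cite{Fri69}. It splits the error into a part in the ensemble span and a part that follows \eqref{eqn:L}. Multiplicative inflation contracts the first part, by the Mahalanobis dissipation used in \cite{MT18}. An invariant cone argument, in the spirit of \cite{GH13}, keeps the second part in the stable subspace of \eqref{eqn:L}.

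\subsection{Preliminaries}
Section \ref{sec:EnKF} defines the filter, Section \ref{sec:results} states the results, and Section \ref{sec:example} gives two examples. The upper bounds are proved in Section \ref{sec:proof} and the lower bounds in Section \ref{sec:game}.

We write $|x|$ for the Euclidean norm, $\|C\|$ and $\|C\|_{HS}$ for the operator and Hilbert--Schmidt norms, $C^\dagger$ for the pseudoinverse, and $\preceq$ for the order on symmetric matrices. The symbols $\chi^2_\nu$ and $\chi^2_{\nu,n}$ denote independent chi-square variables with $\nu$ degrees of freedom, and $\chi^2_0=0$. Exponents with index $0$ are $+\infty$, and those with index above $d$ are $-\infty$.

A stationary sequence $(U_n)_{n\in\mathbb Z}$ of finite nonnegative variables is \emph{tempered} if $|n|^{-1}\log^+U_n\to0$ a.s.\ as $|n|\to\infty$. This holds if $\E\log^+U_0<\infty$. Sums, products and shifts of jointly stationary tempered sequences are tempered, and so is $\sum_{i\geq0}c^iU_{n-i}$ for $0<c<1$.

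\section{EnKF with a static covariance}
\label{sec:EnKF}
The filter carries an estimate $\Xbar_n$ and a $d\times k$ spread matrix $S_n$, where $k=K-1\leq d$. Its $K$ members are $\Xbar_n$ and $\Xbar_n+\epsilon S_n^{(i)}$, where $S_n^{(i)}$ are the columns of $S_n$.

The parameters are an inflation factor $r>1$, a static covariance $\Sigma\succeq0$, and an observation covariance $R\succeq0$, such that $\Gamma=H\Sigma H^T+R$ is invertible. They need not match the true noise. Put
\[
\Gain(C)=CH^T(HCH^T+R)^{-1},\qquad \Kalman(C)=(I-\Gain(C)H)C,\qquad G=\Gain(\Sigma).
\]
Completing the square gives the usual variational property: for every $d\times q$ matrix $G'$,
\begin{equation}
\label{eqn:joseph}
0\preceq\Kalman(C)\preceq(I-G'H)C(I-G'H)^T+G'RG'^T,
\end{equation}
with equality on the right for $G'=\Gain(C)$.

\subsection{Forecast step}
Each member is run once:
\begin{equation}
\label{eqn:forecast}
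\Xhat_{n+1}=F_n(\Xbar_n),\qquad
\Shat_{n+1}^{(i)}=\frac{\sqrt r}{\epsilon}\left(F_n(\Xbar_n+\epsilon S_n^{(i)})-\Xhat_{n+1}\right).
\end{equation}
The forecast covariance is $\Chat_{n+1}=\Sigma+\Shat_{n+1}\Shat_{n+1}^T$.

\subsection{Assimilation step}
The posterior covariance is again a static matrix plus a matrix of rank at most $k$, so no spectral projection is needed. The following identities are verified in Appendix \ref{app}.

\begin{lem}
\label{lem:split}
Let $\Chat=\Sigma+\Shat\Shat^T$, $J=I_k+\Shat^TH^T\Gamma^{-1}H\Shat$ and $S'=(I-GH)\Shat J^{-1/2}$. Then
\[
\Kalman(\Chat)=\Kalman(\Sigma)+S'S'^T.
\]
Moreover, for all $a\in\reals^k$, $f\in\reals^d$ and $y\in\reals^q$,
\[
(I-\Gain(\Chat)H)(\Shat a+f)+\Gain(\Chat)y=S'a'+(I-GH)f+Gy
\]
for some $a'$ with $|a'|\leq|a|+|\Gamma^{-1/2}(y-Hf)|$.
\end{lem}

The ensemble keeps the part $S'$, inflated within its own span.

\subsection{Summary of the algorithm}
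\begin{algorithm}[H]
\caption{Hybrid EnKF}\label{alg}
\begin{algorithmic}[1]
\Require An estimate $\Xbar_0$, and a uniformly random $d\times k$ matrix $S_0$ with orthonormal columns, independent of the system.
\For{$n=0,1,\dots$}
\State Compute $\Xhat_{n+1}$, $\Shat_{n+1}$ by \eqref{eqn:forecast}, and set $\Chat_{n+1}\gets\Sigma+\Shat_{n+1}\Shat_{n+1}^T$.
\State $\Xbar_{n+1}\gets\Xhat_{n+1}+\Gain(\Chat_{n+1})(Y_{n+1}-H\Xhat_{n+1})$.
\State $S'_{n+1}\gets(I-GH)\Shat_{n+1}(I_k+\Shat_{n+1}^TH^T\Gamma^{-1}H\Shat_{n+1})^{-1/2}$.
\State Take a thin SVD $S'_{n+1}=Q\Lambda V^T$, and set $S_{n+1}\gets Q(\Lambda^2+I_k)^{1/2}V^T$.
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\bfP_n$ be the orthogonal projection onto $\range S_n$, and set $S'_0=0$. The last step ensures that $S_n$ has rank $k$, that its range contains that of $S'_n$, and that
\begin{equation}
\label{eqn:floor}
S_nS_n^T=S'_nS_n'^T+\bfP_n,\qquad\|S_n^\dagger\|\leq1,\qquad\|S_n^\dagger S'_n\|\leq1 .
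\end{equation}

\section{Main results: the optimal ensemble size}
\label{sec:results}

\subsection{Effective dimension and filter performance}
\begin{aspt}
\label{aspt}
The maps $F_n$ are $C^1$, and the following hold.
\begin{itemize}
\item There are $\kappa_n\geq0$ such that $\|DF_n(x)-A_n\|\leq\kappa_n|x-X_n|$ whenever $\kappa_n|x-X_n|\leq1$.
\item The sequence $(A_n,\kappa_n,\xi_{n+1},\zeta_{n+1})_{n\geq0}$ is part of a two-sided stationary ergodic sequence $\omega$, and $\log^+$ of the norm of each component is integrable.
\item The system is detectable: there are gains $G_n^*$, stationary functions of $\omega$ with $\E\log^+\|G_0^*\|<\infty$, such that $\sqrt r(I-G_n^*H)A_n$ has a negative top Lyapunov exponent.
\end{itemize}
\end{aspt}

The last condition holds for $r$ near $1$ if some linear filter with such gains is exponentially stable. The algorithm does not use $G_n^*$. The noise need not be Gaussian, centered or independent.

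\begin{thm}
\label{thm:upper}
Suppose Assumption \ref{aspt} holds and $K\geq p+1$, with $p$ given by \eqref{eqn:p}. There are a constant $\gamma\in(0,1)$, a tempered sequence $U_n=U_n(\omega)\geq1$, and a finite random variable $Z=Z(\omega,S_0)\geq1$ such that Algorithm \ref{alg} satisfies, almost surely,
\[
|e_n|\leq ZU_n(\epsilon+\gamma^n|e_0|)\quad\text{for all }n\leq\tau:=\inf\{j:\kappa_jZU_j(\epsilon+\gamma^j|e_0|)>1\}.
\]
The constant $\gamma$ and the functions $U_n$, $Z$ depend only on the law of $\omega$ and on $H,\Sigma,R,r,K$.
\end{thm}

For affine maps, the setting of \cite{MT18}, we have $\kappa_n=0$ and $\tau=\infty$. The error is then bounded in probability uniformly in time, for any noise level and any initial error.

For nonlinear maps the result is local. Suppose $|e_0|\leq\epsilon$ and the law of $\omega$ does not depend on $\epsilon$, as for deterministic dynamics. Then temperedness gives $\tau/\log(1/\epsilon)\to\infty$ in probability as $\epsilon\to0$. So the error has the size of the noise for much longer than the predictability time, without any uniform hyperbolicity.

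\subsection{A lower bound for all methods}
In the \emph{isotropic model}, $X_0=0$ and $F_n(x)=A_nx+B_n$. The entries of the $A_n$ are $\Norm(0,\sigma^2)$, the $\xi_n$ are $\Norm(0,I_d)$, and all are independent. The forcing $B=(B_n)$ is an arbitrary deterministic sequence. A method knows this description, but it learns about $A_n$ and $B_n$ only through its questions. By Newman's formula \cite{New86},
\begin{equation}
\label{eqn:newman}
\lambda_j=\tfrac12\E\log(\sigma^2\chi^2_{d+1-j}).
\end{equation}
Since $\nu-1<\exp\E\log\chi^2_\nu<\nu$, we have $|d_u-(d-\sigma^{-2})|<1$ when $\sigma^2d\geq1$.

For the rest of this section let $K\geq1$, $1\leq q<d$, and
\[
m=d-q,\qquad \nu=d+1-K-q\geq0 .
\]
Larger budgets are above the threshold in any case. Algorithm \ref{alg} is run with $H=(I_q,0)$, $\Sigma=I_d$, $R=0$ and $\Xbar_0=0$. Observations are exact unless stated otherwise. Define
\begin{equation}
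\label{eqn:t}
t_1=\epsilon^2,\qquad t_{n+1}=\epsilon^2+\sigma^2t_n\chi^2_{\nu,n}.
\end{equation}

\begin{thm}
\label{thm:lower}
In the isotropic model, for every $N\geq1$, every $(K,q)$-method, and every continuous nondecreasing $\phi\geq0$,
\[
\sup_B\E\phi(|e_N|^2)\geq\E\phi(t_N\chi^2_m).
\]
\end{thm}

This bound meets Theorem \ref{thm:upper} exactly.

\begin{thm}
\label{thm:threshold}
Consider the isotropic model.
\begin{itemize}
\item If $K+q>d_u$, the errors of Algorithm \ref{alg} do not depend on $B$ and are bounded in probability uniformly in time. This remains true with i.i.d.\ Gaussian observation noise.
\item If $K+q\leq d_u$, then $\sup_B\Prob(|e_N|>M)\to1$ as $N\to\infty$, for every $M$ and every sequence of $(K,q)$-methods.
\end{itemize}
\end{thm}

Lemma \ref{lem:iso} shows that $p=(d_u-q)_+$ in this model, and varying $\sigma$ produces every $p\leq d-q$. So under the hypotheses of Theorem \ref{thm:upper}, no algorithm can lower the size $p+1$.

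Knowledge of the forcing saves at most one run.

\begin{cor}
Suppose $B=0$ is known and $K+q<d$. For every sequence of $(K,q)$-methods and every $\lambda<\lambda_{K+q+1}$, we have $\Prob(|e_N|\geq e^{\lambda N})\to1$.
\end{cor}
\begin{proof}
For a general $B$, spend one extra run per cycle on $x_{n+1}=F_n(x_n)$, $x_0=0$. Then $X_n-x_n$ is the unforced signal, and $A_nv=F_n(x_n+v)-x_{n+1}$. So a $(K,q)$-method for $B=0$ yields a $(K+1,q)$-method with the same error for every $B$. Apply Theorem \ref{thm:lower} to it, with $t_N\geq\epsilon^2\prod_{n=1}^{N-1}\sigma^2\chi^2_{\nu-1,n}$ and the law of large numbers.
\end{proof}

\subsection{Covariance fidelity and near-optimal error}
Let $\bar t_n=\E t_n=\epsilon^2\sum_{j=0}^{n-1}(\sigma^2\nu)^j$. By Theorem \ref{thm:lower}, every $(K,q)$-method has
\[
\sup_B\E|e_n|^2\geq m\bar t_n .
\]
Let $\calF_n$ be the $\sigma$-field generated by $S_0,\Shat_1,\dots,\Shat_n$.

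\begin{thm}
\label{thm:mse}
In the isotropic model, for all $B$ and $n\geq1$, Algorithm \ref{alg} satisfies
\[
\E[e_ne_n^T\mid\calF_n]\preceq\bar t_n\Kalman(\Chat_n),\qquad\E|e_n|^2\leq C_*\,m\bar t_n.
\]
One can take $C_*=\frac{q-1}{q-K}$ if $K<q$, and $C_*=(4+3r\sigma^2m)^{1+8K/q}$ if $q\geq4$.
\end{thm}

Thus the EnKF is minimax up to a factor $1+O(K/q)$ when observations far outnumber members, as they usually do in practice. If $q\geq4$, $\sigma^2\nu<1$, and $\sigma^2d$ and $K/q$ stay bounded, the optimal long-time mean square error per unobserved coordinate is of order $\epsilon^2/(1-\sigma^2\nu)$ in every dimension. The condition $\sigma^2\nu<1$ costs at most one member more than $K+q>d_u$.

\subsection{Filter accuracy for nonlinear chaotic maps}
In the \emph{random field model}, $X_0$ and $\xi_n$ are as above. The maps $F_n$ are independent centered Gaussian fields, independent of the noise, whose coordinates are i.i.d.\ with covariance
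\begin{equation}
\label{eqn:field}
b^2\exp\left(-\sigma^2|x-x'|^2/2b^2\right),\qquad b>0 .
\end{equation}
These maps are smooth and nonlinear, and the signal has coordinates of size $b$ when $\epsilon$ is small. The Jacobians $A_n$ have i.i.d.\ $\Norm(0,\sigma^2)$ entries, so \eqref{eqn:newman} still holds.

\begin{thm}
\label{thm:nonlinear}
Consider the random field model, and suppose no $\lambda_j$ is zero.
\begin{itemize}
\item If $K+q>d_u$ and $0<a<1$, then Algorithm \ref{alg}, with the restart rule of Section \ref{sec:restart}, satisfies almost surely
\[
\limsup_{N\to\infty}\frac1N\#\{n\leq N:|e_n|>\epsilon^a\}\leq\delta(\epsilon),\qquad\text{where }\lim_{\epsilon\to0}\delta(\epsilon)=0 .
\]
\item If $K+q\leq d_u$, there are $C,\theta>0$ independent of $\epsilon$ such that every sequence of $(K,q)$-methods satisfies
\[
\limsup_{N\to\infty}\Prob(|e_N|\leq s)\leq Cs^{2\theta}\qquad\text{for all }s>0 .
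\]
\end{itemize}
\end{thm}

Below the threshold, the error of every method stays of order one, however small the noise is.

\section{Applications and examples}
\label{sec:example}
Here $H$ has orthonormal rows, $\Sigma=I$ and $R=0$. Then $I-GH$ is the orthogonal projection $\Pi=I-H^TH$ onto the unobserved subspace $\ker H$. The finite conditional exponents are those of $\Pi A_n\Pi$ on that subspace.

\subsection{Truncated two-dimensional turbulence}
Consider the Navier--Stokes equations on the torus $[0,2\pi]^2$ with unit viscosity and a steady force $f$. Truncate them by the projection $P$ onto the lowest $d\geq2$ real mean-zero Fourier modes:
\[
\partial_tw=\Delta w-P(u[w]\cdot\nabla w)+P\operatorname{curl}f .
\]
Here $u[w]$ is the velocity with vorticity $w$, and $\Gr=\|f\|_{L^2}$ is the Grashof number. Let $F_n$ be the time-$h$ map and $\xi_n=0$. Draw $X_0$ from an invariant measure of the flow that is ergodic for this map.

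\begin{prop}
If the observations include the lowest $q_0\geq1$ modes and $h$ is small enough, then $p\leq C(\Gr/q_0)^2\log d$ with a universal constant $C$.
\end{prop}
\begin{proof}
The linearized vector field is the sum of $\Delta$, a skew operator, and $Tv=-P(u[v]\cdot\nabla w)$. On $\ker H$ we have $\Delta\preceq-cq_0I$. The velocity of the $i$-th normalized mode is bounded by $Ci^{-1/2}$, so $\|T\|_{HS}\leq C\|\nabla w\|_{L^2}\sqrt{\log d}$. The trace of the linearization on any $j$-dimensional subspace of $\ker H$ is therefore at most $-cq_0j+C\|\nabla w\|_{L^2}\sqrt{j\log d}$.

The stationary enstrophy balance gives $\E\|\nabla w\|_{L^2}^2\leq\Gr^2$. The sum of the top $j$ exponents is at most the expected logarithm of the largest one-step expansion of $j$-volumes. Hence
\[
\lambda^c_1+\dots+\lambda^c_j\leq h\left(-cq_0j+C\,\Gr\sqrt{j\log d}\right)+O(h^2),
\]
where the remainder is uniform on the absorbing ball. For $j>(C\,\Gr/cq_0)^2\log d$ and small $h$ this is negative, and then $p<j$.
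\end{proof}

Up to logarithms, this interpolates between two classical counts. At $q_0\sim\Gr^{2/3}$ it gives the attractor dimension bound $\Gr^{2/3}$ of \cite{CFT88}. At $q_0\sim\Gr$, the determining modes bound of \cite{JT93}, it gives a bounded ensemble. Detectability remains a separate hypothesis on the observation network.

\subsection{The value of an adjoint}
\label{sec:adjoint}
\begin{prop}
In the isotropic model let $d$ be a multiple of $6$, $q=d/2$ and $\sigma^2=3/d$. A $(K,q)$-method needs $K>d/6$ to keep its error bounded in probability uniformly in $B$. With two forward runs and one product with $A_n^T$ per cycle, one can achieve $\E|e_n|^2\leq7\epsilon^2d$ for all $n$ and $B$.
\end{prop}
\begin{proof}
Here $d_u=2d/3$, so the first claim follows from Theorem \ref{thm:threshold}. For the second, take one gradient step of size $\eta=1/(\sigma^2(d+1))$:
\[
x=\Xbar_n+\eta\Pi A_n^TH^T(Y_{n+1}-HF_n(\Xbar_n)),\qquad\Xbar_{n+1}=\Pi F_n(x)+H^TY_{n+1}.
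\]
Let $O$ be the $q\times m$ matrix of $HA_n$ on $\ker H$. Then $x-X_n=(I-\eta O^TO)e_n+\eta\epsilon O^TH\xi_{n+1}$. From $\E O^TO=\sigma^2qI$ and $\E(O^TO)^2=\sigma^4q(d+1)I$ we get $\E(I-\eta O^TO)^2=\frac{m+1}{d+1}I$. Since $\Pi A_n$ and $\Pi\xi_{n+1}$ are independent of $x-X_n$,
\[
\E|e_{n+1}|^2=\sigma^2m\E|x-X_n|^2+\epsilon^2m\leq\sigma^2m\frac{m+1}{d+1}\E|e_n|^2+2\epsilon^2m\leq\frac67\E|e_n|^2+\epsilon^2d.\qedhere
\]
\end{proof}

\section{Rigorous analysis of the hybrid EnKF}
\label{sec:proof}

\subsection{Error control via the conditional dynamics}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $L_n^*=\sqrt r(I-G_n^*H)A_n$. Choose $r^{-1/2}\leq\beta<\alpha<\gamma<1$ such that $\log\beta$ exceeds both $\lambda^c_{p+1}$ and the top exponent of $(L_n^*)$. Lemma \ref{lem:norms}, applied to $(L_n)$, gives a splitting $E_n^u\oplus E_n^s$ with $\dim E_n^u=p$, and norms $|\cdot|_n$. Applied to $(L_n^*)$ with $p=0$, it gives norms $|\cdot|_n^*$ in which $L_n^*$ contracts by the factor $\beta$.

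Put $\epsilon_n=\epsilon+\gamma^n|e_0|$. Below, $u_n\geq1$ denotes a tempered function of $\omega$, and $Z\geq1$ a finite function of $(\omega,S_0)$. Each is enlarged finitely many times. Since $\epsilon_j\leq\gamma^{j-n}\epsilon_n$ for $j\leq n$, the inequalities $y_0\leq Z\epsilon_0$ and $y_{j+1}\leq\alpha y_j+Zu_j\epsilon_j$ for $j<n$ imply
\begin{equation}
\label{eqn:gronwall}
y_n\leq Z\epsilon_n\Big(1+\gamma^{-1}\sum_{i\geq0}(\alpha/\gamma)^iu_{n-1-i}\Big).
\end{equation}
The bracket is tempered. The same holds with all $\epsilon_j$ replaced by $1$.

Define the nonlinear remainders
\[
\Delta_n=(r^{-1/2}\Shat_{n+1}-A_nS_n)S_n^\dagger,\qquad g_n=F_n(\Xbar_n)-F_n(X_n)-A_ne_n,
\]
so that $\Shat_{n+1}=\sqrt r(A_n+\Delta_n)S_n$. We construct inductively:
\begin{itemize}
\item a subspace $\calE_n\subseteq\range S_n$ that is the graph of a map $\Theta_n:E_n^u\to E_n^s$ of norm at most $c_0$ in $|\cdot|_n$;
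\item a decomposition $e_n=S_na_n+z_n$ with $z_n\in E_n^s$.
\end{itemize}
The projection $\pi_n$ onto $E_n^s$ along $\calE_n$ then has norm at most $1+c_0$ in $|\cdot|_n$.

Let $\calE_0$ be spanned by the first $p$ columns of $S_0$. It is a.s.\ complementary to $E_0^s$, so it is such a graph for some $c_0=c_0(\omega,S_0)\geq1$. Put $z_0=\pi_0e_0$ and $a_0=S_0^\dagger(e_0-z_0)$. Call step $n$ \emph{regular} if, for all $v$,
\begin{equation}
\label{eqn:regular}
\begin{gathered}
|(I-GH)\Delta_nv|_{n+1}\leq\frac{\alpha-\beta}{2c_0}|v|_n,\qquad
\sqrt r\,|(I-G_n^*H)\Delta_nv|^*_{n+1}\leq(\alpha-\beta)|v|_n^*,\\
|g_n-\Delta_nS_na_n|\leq\epsilon_n .
\end{gathered}
\end{equation}
In the next three steps of the proof, suppose that step $n$ is regular.

\smallskip\noindent\textbf{Step 1: the subspace.}
Let $\calE_{n+1}=(I-GH)(A_n+\Delta_n)\calE_n$. It lies in $\range S'_{n+1}$, hence in $\range S_{n+1}$. For $x\in E_n^u$ we have $|x+\Theta_nx|_n\leq c_0|x|_n$. So the image of $x+\Theta_nx$ has an unstable component of norm at least $\frac{\alpha+\beta}2|x|_n$, and a stable component of norm at most $\frac{\alpha+\beta}2c_0|x|_n$. Thus $\calE_{n+1}$ is again the graph of a map of norm at most $c_0$.

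\smallskip\noindent\textbf{Step 2: the spread.}
By \eqref{eqn:floor}, Lemma \ref{lem:split}, and \eqref{eqn:joseph} with $G'=G_n^*$,
\[
S_{n+1}S_{n+1}^T\preceq\Kalman(\Chat_{n+1})+I\preceq MM^T+u_n^2I,\qquad M=(I-G_n^*H)\Shat_{n+1}.
\]
So each $S_{n+1}a$ with $|a|\leq1$ has the form $Ma'+u_nv$ with $|a'|,|v|\leq1$. Therefore $s_n=\sup_{|a|\leq1}|S_na|_n^*$ satisfies
\begin{equation}
\label{eqn:srec}
s_{n+1}\leq\alpha s_n+u_n .
\end{equation}

\smallskip\noindent\textbf{Step 3: the error.}
The forecast error is
\[
\Xhat_{n+1}-X_{n+1}=r^{-1/2}\Shat_{n+1}a_n+A_nz_n+w_n,\qquad w_n=g_n-\Delta_nS_na_n-\epsilon\xi_{n+1},
\]
and $|w_n|\leq u_n\epsilon_n$. Apply Lemma \ref{lem:split} with $f=A_nz_n+w_n$ and $y=\epsilon\zeta_{n+1}$. It gives
\[
e_{n+1}=S'_{n+1}a'+L_nz_n+w'_n,\qquad|a'|\leq r^{-1/2}|a_n|+u_n(|z_n|+\epsilon_n),\qquad|w'_n|\leq u_n\epsilon_n .
\]
Set $z_{n+1}=L_nz_n+\pi_{n+1}w'_n$ and $a_{n+1}=S_{n+1}^\dagger(S'_{n+1}a'+(I-\pi_{n+1})w'_n)$. This is a decomposition of $e_{n+1}$ of the required form. By \eqref{eqn:floor},
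\begin{equation}
\label{eqn:erec}
|z_{n+1}|_{n+1}\leq\beta|z_n|_n+Zu_n\epsilon_n,\qquad|a_{n+1}|\leq\beta|a_n|+Zu_n(|z_n|+\epsilon_n).
\end{equation}

\smallskip\noindent\textbf{Step 4: closing the induction.}
Suppose all steps before $n$ are regular. Apply \eqref{eqn:gronwall} to \eqref{eqn:srec}, and then to the two inequalities in \eqref{eqn:erec} in turn. We obtain
\[
\|S_n\|\leq Zu_n,\qquad|a_n|\leq Zu_n\epsilon_n,\qquad\delta_n:=|e_n|+\epsilon\|S_n\|\leq Zu_n\epsilon_n .
\]
All members lie within $\delta_n$ of $X_n$. If $\kappa_n\delta_n\leq1$, the mean value theorem gives $|g_n|\leq\kappa_n\delta_n^2$ and $\|\Delta_n\|\leq\sqrt k\,\kappa_n\delta_n\|S_n\|$. The adapted norms differ from the Euclidean norm by tempered factors. So, for a larger $Z$ and a tempered $U_n\geq u_n$, the inequality $\kappa_nZU_n\epsilon_n\leq1$ implies \eqref{eqn:regular}. By induction every step $n<\tau$ is regular, and the bound on $e_n$ holds for $n\leq\tau$.
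\end{proof}

\subsection{Isotropic coefficients}
\begin{lem}
\label{lem:iso}
Let the $A_n$ have i.i.d.\ $\Norm(0,\sigma^2)$ entries, and let $H=(I_q,0)$, $\Sigma=I$, $R=0$. Then $p=(d_u-q)_+$, and the detectability condition holds for every $r$.
\end{lem}
\begin{proof}
The finite exponents of $L_n=\Pi A_n$ are those of the $m\times m$ Gaussian blocks $\Pi A_n\Pi$. Formula \eqref{eqn:newman} in dimension $m$ gives $\lambda^c_j=\lambda_{j+q}$, which is the first claim.

For the second, we build a deadbeat gain from the first coordinate vector $\mathbf e$. Put $M_n^0=\reals^d$ and $M_{n+1}^{j+1}=A_nM_n^j\cap\mathbf e^\perp$. By induction, these subspaces decrease in $j$, depend only on the matrices before time $n$, and a.s.\ have dimension $d-j$. Let $x_n$ span $M_n^{d-1}$, and put $y_n=A_nx_n/\langle\mathbf e,A_nx_n\rangle$. Its coordinates are ratios of Gaussian variables, so $\E\log^+|y_n|<\infty$.

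Take $G_n^*=y_n\mathbf e^TH^T$, so that $G_n^*H=y_n\mathbf e^T$. For $j<d$ we have $y_n\in A_nM_n^j$, so $(I-G_n^*H)A_n$ maps $M_n^j$ into $M_{n+1}^{j+1}$. Any $d$ consecutive factors therefore have product zero.
\end{proof}

For affine maps, $B_n$ cancels from the recursions for $e_n$ and $S_n$. So Lemma \ref{lem:iso} and Theorem \ref{thm:upper} prove the first part of Theorem \ref{thm:threshold}.

\subsection{Covariance fidelity and covariance control}
\begin{proof}[Proof of Theorem \ref{thm:mse}]
Write $C_n=S'_nS_n'^T$. Here $\Shat_{n+1}=\sqrt rA_nS_n$ and $k\leq m$. So for $n\geq1$, the matrix $S'_n$ a.s.\ has rank $k$, and $\range S_n\subseteq\ker H$. Lemma \ref{lem:split} and \eqref{eqn:floor} give
\begin{equation}
\label{eqn:post}
\Kalman(\Chat_n)=\Pi+C_n=(\Pi-\bfP_n)+S_nS_n^T,\qquad\tr(\Pi-\bfP_n)=m-k=\nu .
\end{equation}

\smallskip\noindent\textbf{Step 1: fidelity.}
Let $P_n=\E[e_ne_n^T\mid\calF_n]$. Given $\calF_n$, the variables $e_n$, $A_n\bfP_n$, $A_n(I-\bfP_n)$ and $\xi_{n+1}$ are independent, and $\calF_{n+1}$ adds only $A_n\bfP_n$. So the second moment of the forecast error $A_ne_n-\epsilon\xi_{n+1}$ given $\calF_{n+1}$ is
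\[
A_n\bfP_nP_n\bfP_nA_n^T+\left(\epsilon^2+\sigma^2\tr((I-\bfP_n)P_n)\right)I .
\]
For $n=0$ this equals $\bar t_1I$. If $P_n\preceq\bar t_n\Kalman(\Chat_n)$, then by \eqref{eqn:post} it is at most $\bar t_nA_nS_nS_n^TA_n^T+\bar t_{n+1}I$. In both cases it is at most $\bar t_{n+1}\Chat_{n+1}$. The equality case of \eqref{eqn:joseph}, with $R=0$, now gives $P_{n+1}\preceq\bar t_{n+1}\Kalman(\Chat_{n+1})$. It remains to prove $m+\E\tr C_n\leq C_*m$.

\smallskip\noindent\textbf{Step 2: a comparison gain.}
Let $M\subseteq\range S_n$ be an $\calF_n$-measurable subspace of dimension $j$, with orthonormal basis matrix $Q$. Write $\Pi_M^\perp$ for the projection onto its orthogonal complement. Let $H'$ consist of the first $q'$ rows of $H$, where $|j-q'|\geq2$, and put
\[
O=H'A_nQ,\qquad\Psi=\Pi-\Pi A_nQO^\dagger H' .
\]
The matrix $\Psi$ has the form $I-G'H$, so $\Pi+C_{n+1}\preceq\Psi\Chat_{n+1}\Psi^T$ by \eqref{eqn:joseph}. Given $\calF_n$, the Gaussian matrices $O$ and $\Pi A_nQ$ are independent. The formula for the mean of an inverse Wishart matrix gives
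\[
\E\left[\|\Psi\|_{HS}^2\mid\calF_n\right]=m(1+\rho),\qquad\rho=\frac{\min\{j,q'\}}{|j-q'|-1}.
\]
Let $M'$ be the range of $\Psi A_nQ=\Pi A_nQ(I-O^\dagger O)$. It is $\calF_{n+1}$-measurable, lies in $\range S_{n+1}$, and a.s.\ has dimension $(j-q')_+$. We have $\Pi_{M'}^\perp\Psi A_n=\Pi_{M'}^\perp\Psi A_n\Pi_M^\perp$, and $A_n\Pi_M^\perp$ is independent of $(\Psi,M')$ given $\calF_n$. Hence
\begin{equation}
\label{eqn:trace}
\E\tr\left(\Pi_{M'}^\perp(\Pi+C_{n+1})\right)\leq m(1+\rho)\left(1+r\sigma^2\E\tr(\Pi_M^\perp S_nS_n^T)\right).
\end{equation}

\smallskip\noindent\textbf{Step 3: the two constants.}
If $K<q$, take $M=\range S_n$ and $q'=q$. Then $M'=\{0\}$, and the right side of \eqref{eqn:trace} equals $m(q-1)/(q-K)$.

If $q\geq4$, we iterate. Use $q'=\lfloor q/4\rfloor\geq q/8$ while $j>q/2$, and $q'=q$ once $j\leq q/2$. In both cases $\rho\leq2$. Put $\theta=\E\tr(\Pi_M^\perp C_n)$ and $\theta'=\E\tr(\Pi_{M'}^\perp C_{n+1})$. By \eqref{eqn:floor} and \eqref{eqn:trace},
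\[
m+\theta'\leq m+3m\left(1+r\sigma^2(\theta+m)\right)\leq(4+3r\sigma^2m)(m+\theta).
\]
The subspace becomes $\{0\}$ within $l=\lfloor1+8K/q\rfloor$ steps. To bound $\E\tr C_n$, start at time $n-l$ with $M=\range S_{n-l}$. If $n<l$, start at time $0$ with $M=\{0\}$. Either way $\theta=0$ initially, and the claim follows.
\end{proof}

\subsection{Restarts for the random field model}
\label{sec:restart}
In the random field model, the recentered fields $\Phi_n=F_n(X_n+\cdot)$ are i.i.d.\ and independent of the noise, because \eqref{eqn:field} is translation invariant. In particular the states $X_{n+1}=\Phi_n(0)+\epsilon\xi_{n+1}$ are i.i.d.\ Gaussian. Take $\kappa_n=1+\sup_{|u|\leq1}\|D^2\Phi_n(u)\|$, which is integrable by Fernique's theorem. By Lemma \ref{lem:iso}, Theorem \ref{thm:upper} applies when $K+q>d_u$, and the law of $\omega$ does not depend on $\epsilon$.

The filter proceeds in \emph{attempts}, the first beginning at time $1$. We count time from the start of the current attempt. An attempt begins with $\Xbar_0=0$ and a fresh $S_0$. It is abandoned at the first $j$ with
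\begin{equation}
\label{eqn:restart}
|Y_{j+1}-H\Xhat_{j+1}|>\epsilon^a+\gamma^{j/2},
\end{equation}
and the next attempt begins at time $j+2$. The state at that time is independent of everything used so far, so the attempts are i.i.d.

\begin{proof}[Proof of the first part of Theorem \ref{thm:nonlinear}]
Let $\epsilon\leq1/2$, and call time $j$ bad if $|e_j|>\epsilon^a$. Given the past, each coordinate of the innovation in \eqref{eqn:restart} is Gaussian with variance at least $2b^2(1-\exp(-\sigma^2|e_j|^2/2b^2))$. At a bad time this is at least $c\epsilon^{2a}$. So once $\gamma^{j/2}\leq\epsilon^a$, each bad time ends the attempt with a probability bounded below independently of $\epsilon$. The expected number of bad times in an attempt is therefore $O(\log(1/\epsilon))$.

Next we bound the length of an attempt from below. Extend its sequence $\omega$ to negative times by an independent copy, so that $(\omega,S_0)$ is independent of $X_0$. Put $U'_j=U_j(\kappa_j+\|A_j\|+|\xi_{j+1}|)$. For $j<\tau$, Theorem \ref{thm:upper} bounds the innovation by $ZU'_j(\epsilon+\gamma^j|X_0|)$. Hence $\tau>N$ and the attempt lasts beyond time $N$, provided that
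\[
|X_0|\sup_{j\geq0}ZU'_j\gamma^{j/2}\leq\tfrac12\qquad\text{and}\qquad\max_{0\leq j\leq N}ZU'_j\leq\tfrac12\epsilon^{a-1}.
\]
The supremum is finite and independent of $X_0$, so the first event has probability bounded below uniformly in $\epsilon$. For $N=M\log(1/\epsilon)$ with any fixed $M$, the second has probability tending to one, since $U'$ is tempered. So the expected length of an attempt, divided by $\log(1/\epsilon)$, tends to infinity.

By the strong law of large numbers, the long-run fraction of bad times is at most the ratio of these two expectations. If some attempt never ends, the fraction is zero.
\end{proof}

\section{A search game and the lower bounds}
\label{sec:game}

\subsection{The game and its solution}
Fix budgets $j_1,\dots,j_N\in\{1,\dots,d+1\}$ and nondecreasing functions $h_0,\dots,h_{N-1}:[0,\infty]\to(0,\infty)$. Let $W_1,\dots,W_N$ be independent standard Brownian motions in $\reals^d$. The \emph{target} at level $n$ is
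\[
x_n=W_n(T_n),\qquad T_n=h_{n-1}(\infty).
\]
A player makes $j_n$ moves at level $n$, adaptively and interleaving the levels in any order. A move either names a point $v$ and is answered by $|v-x_n|$, or names a direction $u$ and is answered by $\langle u,x_n\rangle$.

Let $V_n$ be the affine hull of the points named so far at level $n$, plus the span of the directions. It is empty if no point has been named. Put
\[
D_n=\operatorname{dist}(x_n,V_n)\in[0,\infty],\qquad D_0=0 .
\]
If $V_n\neq\emptyset$, knowing the answers at level $n$ is equivalent to knowing $D_n$ and the projection of $x_n$ onto $V_n$. At every moment the player also sees
\[
W_n(s),\qquad0\leq s\leq T_n-h_{n-1}(D_{n-1}),
\]
for each $n$. Let $\mu_n$ denote the last visible position. Thus progress at one level uncovers more of the path at the next.

If the vector $(v,1)$ or $(u,0)$ of a move lies in the span of the earlier ones at its level, the answer can be computed in advance. We may therefore assume that no such move is made, and that every budget is used in full.

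\begin{thm}
\label{thm:game}
Under every strategy, the final $D_N$ stochastically dominates $D_N^*$, where
\[
D_0^*=0,\qquad(D_n^*)^2=h_{n-1}(D_{n-1}^*)\,\chi^2_{d+1-j_n,\,n}.
\]
\end{thm}

The key fact is that, from any position at a single level, one way of playing is best for all monotone losses at once.

\begin{lem}
\label{lem:level}
Let the target $x$ have law $\Norm(\mu,tI)$ conditioned on the answers to some moves, and suppose a fixed positive number of moves remains. All strategies that end with $\mu\in V$ give the same law of the final distance. Every other strategy gives a law that stochastically dominates it.
\end{lem}
\begin{proof}
Let $V^+$ be the affine subspace generated by the moves so far together with the point $\mu$. The law of $x$ is invariant under the isometries that fix $V^+$ pointwise. So $x=o^++D^+\theta$ with $o^+\in V^+$, where $\theta$ is uniform on the unit sphere normal to $V^+$ and independent of $(o^+,D^+)$. (If $V^+=\reals^d$, the first claim is trivial.)

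Condition on $(o^+,D^+)$. A later move that leaves $V^+$ unchanged has a known answer. Any other move enlarges $V^+$ by a unit normal vector and reveals the coordinate of $\theta$ along it. If the play ends with $\mu\in V$, then $V^+=V$ at the end, so the number $l$ of enlargements does not depend on the strategy. By rotation invariance, the $l$ adaptively chosen orthonormal coordinates have the law of $(\theta_1,\dots,\theta_l)$. The final distance therefore has the law of $D^+(1-\sum_{i\leq l}\theta_i^2)^{1/2}$. This proves the first claim.

For the second claim, take any strategy and condition on all moves but the last. It suffices to show that, if $\mu\notin V$ at that moment, naming the point $\mu$ gives the stochastically smallest distance.

Suppose $V=\emptyset$. A direction leaves the distance infinite. A point $v$ gives $|x^\perp-v^\perp|$, where $\perp$ denotes the component orthogonal to the named directions and $x^\perp\sim\Norm(\mu^\perp,tI)$. Among balls of a given radius, the one centered at the mean has the largest Gaussian measure. So $v=\mu$ is best.

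Suppose $V\neq\emptyset$, and let $o$ be the projection of $x$ onto $V$. Then $z=x-o$ lies on the sphere of radius $D$ normal to $V$. Its density is proportional to $\exp(\langle z,w\rangle/t)$, where $w$ is the normal component of $\mu-o$. The last move adds a unit normal $u$ and leaves the squared distance $D^2-\langle z,u\rangle^2$. The set $\{|\langle z,u\rangle|\geq c\}$ is symmetric, so its probability is proportional to the integral of $\cosh(\langle z,w\rangle/t)$ over it. Its area does not depend on $u$. The integral is thus largest when the set is a superlevel set of the integrand, which happens when $u$ is parallel to $w$. Naming $\mu$ achieves this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
Condition on the player's own randomness. Each piece of information concerns a single $W_n$, and which piece is revealed next is determined by the earlier ones. So given any history the paths are independent. The unseen part of $W_n$ is a Brownian motion started at $\mu_n$, conditioned on the answers at level $n$.

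To \emph{finish} level $n$ is to name the current $\mu_n$, unless it lies in $V_n$ or no move is left, and then to spend the remaining moves on directions chosen from $V_n$ by a fixed rule. To \emph{sweep} is to finish levels $1,\dots,N$ in this order. A sweep from the initial position produces the chain $D_n^*$. We show that one arbitrary move followed by a sweep is never better than an immediate sweep.

Fix a history. For $0<t\leq h_{n-1}(D_{n-1})$, let $Q_n(t)$ be the conditional law of the final distance at level $n$ when $W_n$ is first uncovered up to time $T_n-t$ and the level is then finished. Apply Lemma \ref{lem:level} after the uncovering. It shows that $Q_n(t)$ is stochastically dominated by the outcome of any play at level $n$ that sees no more of $W_n$. This has two consequences.
\begin{enumerate}
\item $Q_n(t)$ is stochastically nondecreasing in $t$, because a player can ignore part of the visible path.
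\item If $Q'_n(t)$ is defined in the same way, except that a prescribed move is made before finishing, then $Q'_n(t)$ dominates $Q_n(t)$.
\end{enumerate}

Finishing level $i$ consults only $V_i$ and $\mu_i$. So in a sweep, the final $D_i$ is a function of the final $D_{i-1}$ and of $W_i$. By conditional independence, the final distances form a Markov chain with kernels $D\mapsto Q_i(h_{i-1}(D))$.

Now make a prescribed move at level $n$ and then sweep. The move has no effect on how the levels below $n$ are finished. It affects the finishing of the levels above $n$ only through the final $D_n$. The final distances therefore form the same chain with $Q'_n$ in place of $Q_n$. By the two consequences above, the final $D_N$ is stochastically at least as large as before.

Let $\phi$ be bounded and nondecreasing. To each history attach the conditional expectation of $\phi(D_N)$ under a sweep from that history. We have shown that this quantity is a submartingale along any strategy. Its initial mean is $\E\phi(D_N^*)$, and after the last move it equals $\phi(D_N)$.
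\end{proof}

\subsection{Reduction of filtering to the game}
\begin{prop}
\label{prop:reduce}
Let $X_0=0$, let the $\xi_n$ be i.i.d.\ $\Norm(0,I)$, and let $F_n(x)=\Phi_n(x-X_n)$. Suppose the $\Phi_n$ are independent centered Gaussian fields, independent of the noise, whose coordinates are i.i.d.\ with covariance
\[
\text{(a)}\quad b_n^2+\sigma^2\langle u,u'\rangle\qquad\text{or}\qquad\text{(b)}\quad b_n^2\exp(-\sigma^2|u-u'|^2/2b_n^2).
\]
Then for every $(K,q)$-method, $|e_N|^2$ stochastically dominates $t'_N\chi^2_m$, where
\begin{equation}
\label{eqn:tprime}
t'_1=\epsilon^2,\qquad t'_{n+1}=\epsilon^2+\left(b_n^{-2}+(\sigma^2t'_n\chi^2_{\nu,n})^{-1}\right)^{-1}.
\end{equation}
\end{prop}
\begin{proof}
Consider the game with
\[
h_n(D)=\epsilon^2+(b_n^{-2}+\sigma^{-2}D^{-2})^{-1},\qquad j_n=K+q\ \ (n<N),\qquad j_N=q+1 .
\]
Then $(D_N^*)^2$ has the law of $t'_N\chi^2_m$. The states $X_{n+1}=\Phi_n(0)+\epsilon\xi_{n+1}$ are independent $\Norm(0,T_{n+1}I)$, just like the targets. We show that the player can simulate the method, with $x_n$ in the role of $X_n$ and $x_0=0$.

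\smallskip\noindent\textbf{Step 1: the information in the runs.}
Fix $u_1,\dots,u_j$. Gram--Schmidt orthogonalization of Gaussian variables gives
\begin{equation}
\label{eqn:gs}
\Phi_n(u_i)=\sum_{l\leq i}c_{il}\eta_l,\qquad X_{n+1}=\sum_{l\leq j}a_l\eta_l+\eta',\qquad s_j:=\sum_{l\leq j}a_l^2 .
\end{equation}
Here the $\eta_l$ are independent $\Norm(0,I)$, and $\eta'\sim\Norm(0,(T_{n+1}-s_j)I)$ is independent of them. We take $a_l=0$ if $c_{ll}=0$. The scalars $c_{il}$ and $a_i$ depend only on the Gram matrix of $u_1,\dots,u_i$.

We claim that if the $u_i$ lie in an affine subspace at distance $D$ from the origin, then
\begin{equation}
\label{eqn:variance}
T_{n+1}-s_j\geq h_n(D).
\end{equation}
The left side is $\epsilon^2$ plus the conditional variance of a coordinate of $\Phi_n(0)$ given the $\Phi_n(u_i)$. The case $D=0$ is clear. Otherwise the $u_i$ lie in a hyperplane $\{\langle u,w\rangle=D\}$ with $|w|=1$, and conditioning on the field on the whole hyperplane only lowers the variance.

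In case (a), a coordinate of the field is $z+\langle g,u\rangle$ with independent $z\sim\Norm(0,b_n^2)$ and $g\sim\Norm(0,\sigma^2I)$. The hyperplane reveals $z+D\langle g,w\rangle$ and the part of $g$ orthogonal to $w$. This leaves $z$ with variance $(b_n^{-2}+\sigma^{-2}D^{-2})^{-1}$.

In case (b), put $y=\sigma^2D^2/b_n^2$. Then $\Phi_n(0)-e^{-y/2}\Phi_n(Dw)$ is uncorrelated with the field on the hyperplane. Its coordinates have variance $b_n^2(1-e^{-y})\geq b_n^2y/(1+y)$, which is the same bound. This proves \eqref{eqn:variance}.

\smallskip\noindent\textbf{Step 2: the simulation.}
When the method asks for an observation, the player names that direction. When it asks for its $j$-th run of $F_n$, at a point $v_j$, the player names $v_j$ at level $n$. No move is needed if $n=0$.

Put $u_i=v_i-x_n$. The player knows all $|u_i|$ and all $u_i-u_l$. These determine the Gram matrix, and hence the coefficients in \eqref{eqn:gs}. The player returns $\sum_{l\leq j}c_{jl}\eta_l$, where
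\[
\eta_l=\frac{W_{n+1}(s_l)-W_{n+1}(s_{l-1})}{a_l}
\]
if $a_l\neq0$, and $\eta_l$ is a fresh standard Gaussian vector otherwise. The $u_i$ lie in $V_n-x_n$, so by \eqref{eqn:variance} this part of $W_{n+1}$ is visible. For $n=0$, use \eqref{eqn:variance} with $D=0$.

For fixed $u_1,\dots,u_j$, these answers and $x_{n+1}$ have the same joint law as the $\Phi_n(u_i)$ and $X_{n+1}$. To allow for adaptivity, condition on the whole signal and on the randomness of the method. The pairs $(\Phi_n,\xi_{n+1})$ are then independent, each conditioned only on $X_{n+1}$. Likewise the paths $W_{n+1}$ are independent, each conditioned only on its endpoint. Every question, and so every $u_j$, is a function of the earlier answers. By induction on the questions, each answer has the same conditional law in the two experiments.

Finally the player names the point $\Xbar_N$ at level $N$. Then $|e_N|\geq D_N$, and Theorem \ref{thm:game} applies.
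\end{proof}

\subsection{Conclusions from the reduction}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
In case (a), $\Phi_n(u)=\Phi_n(0)+A_nu$ with $A_n$ as in the isotropic model. So $F_n(x)=A_nx+B_n$ with $B_n=\Phi_n(0)-A_nX_n$. Given all the matrices, all the noise, and $B_0,\dots,B_{n-1}$, the vector $B_n$ is $\Norm(-A_nX_n,b_n^2I)$.

Compare this law, up to time $N$, with the one in which the $B_n$ are $\Norm(0,b_n^2I)$ and independent of everything else. The relative entropy is
\[
\sum_{n<N}\frac{\E|A_nX_n|^2}{2b_n^2}=\sum_{n=1}^{N-1}\frac{\sigma^2d^2(b_{n-1}^2+\epsilon^2)}{2b_n^2}.
\]
Take $b_n=b^{n+1}$ and let $b\to\infty$. The relative entropy tends to zero, and so does the total variation distance, by Pinsker's inequality. Also $t'_N\to t_N$. Under the second law, $\E\phi(|e_N|^2)$ is an average over deterministic forcings, so it is at most the supremum over $B$. Proposition \ref{prop:reduce} now gives the claim for bounded $\phi$. The general case follows by truncation and monotone convergence.
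\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:threshold}]
By \eqref{eqn:newman}, $\E\log(\sigma^2\chi^2_\nu)=2\lambda_{K+q}\geq0$. By \eqref{eqn:t}, $t_N$ has the law of
\[
\epsilon^2\sum_{j=0}^{N-1}\prod_{i=1}^j\sigma^2\chi^2_{\nu,i}.
\]
A nondegenerate random walk with nonnegative mean is a.s.\ unbounded above, so this series diverges. Hence $t_N\chi^2_m\to\infty$ in probability. Apply Theorem \ref{thm:lower} with $\phi(s)=\min\{(s-M^2)_+,1\}$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:nonlinear}]
As noted in Section \ref{sec:restart}, the random field model is case (b) with $b_n=b$. Since $\lambda_{K+q}>0$, there is $\theta\in(0,1/2)$ with $c:=\E(\sigma^2\chi^2_\nu)^{-\theta}<1$. From \eqref{eqn:tprime},
\[
\E(t'_{n+1})^{-\theta}\leq b^{-2\theta}+c\,\E(t'_n)^{-\theta}.
\]
Proposition \ref{prop:reduce} and Markov's inequality give
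\[
\Prob(|e_N|\leq s)\leq s^{2\theta}\,\E(\chi^2_m)^{-\theta}\left(c^{N-1}\epsilon^{-2\theta}+\frac{b^{-2\theta}}{1-c}\right).
\]
Let $N\to\infty$.
\end{proof}

\section{Conclusion and discussion}
An ensemble does not have to resolve every instability of the model. It only has to resolve those that a static gain leaves behind, and $p+1$ members are enough for this. For isotropic random models the requirement reads $K+q>d_u$, and no other use of forward runs and linear observations can relax it. The hybrid EnKF is optimal for these models in its ensemble size, and nearly optimal in its error.

Several questions are not settled here.
\begin{itemize}
\item The size $p+1$ is optimal in the worst case, but need not be optimal for each system. The lower bound uses coefficients that are renewed at every step and have no spatial structure. Locality or time invariance can be exploited to save runs.
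\item For general nonlinear systems, Theorem \ref{thm:upper} is local, stops at the time $\tau$, and has constants that are not explicit. We removed the time restriction only for the random field model.
\item The factor $C_*$ in Theorem \ref{thm:mse} is not claimed to be sharp. The exact minimax error is unknown when $K$ is comparable to $q$.
\item Section \ref{sec:adjoint} shows that adjoint runs change the threshold. The exact trade-off between members, observations, adjoint runs and window length remains open.
\end{itemize}

\appendix
\section{Matrix identities and adapted norms}
\label{app}
\begin{proof}[Proof of Lemma \ref{lem:split}]
We have
\[
\Gain(\Chat)=G+(I-GH)\Shat J^{-1}\Shat^TH^T\Gamma^{-1}.
\]
Indeed, multiplying the right side by $\Gamma+H\Shat\Shat^TH^T$ gives $\Sigma H^T+GH\Shat\Shat^TH^T+(I-GH)\Shat\Shat^TH^T=\Chat H^T$. It follows that
\[
(I-\Gain(\Chat)H)\Shat=S'J^{-1/2},\qquad(I-\Gain(\Chat)H)\Sigma=\Kalman(\Sigma)-S'J^{-1/2}\Shat^TH^TG^T .
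\]
Multiply the first identity by $\Shat^T$ and add the second. The result is $\Kalman(\Chat)=\Kalman(\Sigma)+S'S'^T$. The remaining claim holds with $a'=J^{-1/2}(a+\Shat^TH^T\Gamma^{-1}(y-Hf))$, because $J^{-1/2}$ and $J^{-1/2}\Shat^TH^T\Gamma^{-1/2}$ have norm at most one.
\end{proof}

\begin{lem}
\label{lem:norms}
Let $(L_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence of $d\times d$ matrices with $\E\log^+\|L_0\|<\infty$. Let $0<\beta<\alpha$. Suppose $p$ of its Lyapunov exponents exceed $\log\alpha$ and the others are below $\log\beta$. Then there is a stationary splitting $\reals^d=E_n^u\oplus E_n^s$ with $\dim E_n^u=p$, $L_nE_n^u=E_{n+1}^u$ and $L_nE_n^s\subseteq E_{n+1}^s$. There are also stationary norms $|\cdot|_n$ and a tempered $\ell_n$ such that, for $x\in E_n^u$, $z\in E_n^s$ and $v\in\reals^d$,
\[
\begin{gathered}
|x+z|_n=\max\{|x|_n,|z|_n\},\qquad|v|\leq|v|_n\leq\ell_n|v|,\\
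|L_nx|_{n+1}\geq\alpha|x|_n,\qquad|L_nz|_{n+1}\leq\beta|z|_n .
\end{gathered}
\]
\end{lem}
\begin{proof}
Choose $\beta'<\beta$ and $\alpha'>\alpha$ that also satisfy the hypothesis. We use the Oseledets theorem for possibly singular matrices over an invertible ergodic base \cite{FLQ10}, with the tempered bounds of \cite{DF18}. It provides the splitting, and a tempered $c_n$ that bounds the two projections and satisfies
\[
|L_{n+j-1}\cdots L_nx|\geq c_n^{-1}(\alpha')^j|x|,\qquad|L_{n+j-1}\cdots L_nz|\leq c_n(\beta')^j|z|,\qquad j\geq0 .
\]
Let $x_{-j}\in E_{n-j}^u$ be the preimage of $x$, and define
\[
|x|_n=2\sum_{j\geq0}\alpha^j|x_{-j}|,\qquad|z|_n=2\sum_{j\geq0}\beta^{-j}|L_{n+j-1}\cdots L_nz| .
\]
Shifting the sums gives the inequalities for $L_n$. The terms with $j=0$ give $|v|\leq|v|_n$. The upper bound follows from the displayed estimates, since $\sum_j(\alpha/\alpha')^jc_{n-j}$ is tempered.
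\end{proof}

\end{document}
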